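\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nul}{\varnothing}
\newcommand{\eps}{\varepsilon}

\title{A Characterization of the Markets That Admit Efficient and Strategy-Proof Matching with Income Effects and Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study many-to-one matching with contracts in which firms have arbitrary public valuations and workers' private preferences need not be quasilinear.
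Efficient and strategy-proof mechanisms are known to exist under gross substitutes (GS) and known not to exist in several particular auction models.
We determine the boundary for all valuations.
A market admits a strategy-proof, Pareto efficient, individually rational mechanism without subsidies under arbitrary income effects if and only if its Vickrey--Clarke--Groves (VCG) mechanism is weakly group strategy-proof on quasilinear preferences.
The mechanism is then unique up to ties: it is VCG applied to the compensated costs at its own outcome.
The same condition governs ordinal matching, since it holds if and only if every finite wage grid admits a strategy-proof and Pareto-stable mechanism with indifferences on both sides.
With one contract per worker--firm pair, the condition is exactly GS, which is therefore forced by efficiency and incentives even when stability is not required.
With several contracts per pair, it also covers valuations that have no GS extension.
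\end{abstract}

\section{Introduction}\label{sec:intro}

When workers have quasilinear utility, the VCG mechanism assigns them to firms efficiently and strategy-proofly, whatever the firms' valuations are.
It does not apply when workers have income effects, or when wages are fixed or confined to a grid.
These two difficulties are related.
Domani\c{c}, Lam, and Plaxton~\cite{DLP} and Kawase and Sato~\cite{KS} construct strategy-proof and Pareto-stable mechanisms for ordinal markets with indifferences by embedding them in markets with imperfectly transferable utility.
On both sides of this embedding, the general guarantees rest on GS.
Some restriction is needed, even in very small markets.

Consider workers $a,b$ and a firm with one position.
A worker produces $10$ if she fills the position alone and $6$ if she fills half of it, so that sharing it produces $12$.
The workers are substitutes, in that each adds less when the other is available.
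Let $a$'s utility from a wage $t$ be $2t$ if she works full time and $t$ otherwise, and let $b$ be quasilinear.
Any efficient and strategy-proof mechanism with voluntary participation and no subsidies must let $a$ choose among her VCG wages (Lemma~\ref{lem:menu}).
If $b$'s costs of full-time and half-time work are $(2,1/4)$, these wages are $(2,15/4)$.
Then $a$ takes the whole position and $b$ gets nothing.
If $b$ reports $(1,1/2)$ instead, the wages are $(1,5/2)$.
Then $a$ takes half of the position and $b$ gets the other half for at least $1/2$.
Thus $b$ gains by lying, and no such mechanism exists.

This market has a second defect, which involves no income effects.
If both workers are quasilinear with zero costs, VCG lets them share the position and pays each $2$.
It pays each $6$ if both claim that full-time work is very costly.
We ask exactly which markets admit efficient and strategy-proof mechanisms beyond quasilinear utility, and we find that the two defects always occur together.

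\subsection{Our results}

We impose no condition on the firms' valuations.
Following Malik and Mishra~\cite{MM}, call a mechanism with transfers \emph{desirable} if it is strategy-proof, Pareto efficient, individually rational, and free of subsidies.
Our main result (Theorem~\ref{thm:main}) is that a desirable mechanism exists for arbitrary income effects if and only if VCG is weakly group strategy-proof for quasilinear workers.
Both properties are equivalent to a combinatorial condition that we call \emph{ordered replacement}.
It says that the workers in an optimal allocation can be listed so that each can be optimally replaced without reassigning anyone listed after her.

Whenever a desirable mechanism exists, it is unique up to ties (Theorem~\ref{thm:unique}).
It evaluates each worker's costs along the indifference curve that she reaches, and it gives her a utility equal to her marginal contribution at these costs.

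The condition also gives the exact boundary for ordinal matching with wages.
Under ordered replacement, every finite wage grid, including the trivial one, admits a strategy-proof and Pareto-stable mechanism for arbitrary weak preferences.
Otherwise, some grid admits no strategy-proof and weakly stable mechanism, even for strict worker preferences.
The passage between the two models therefore works in both directions.

With one contract per pair, ordered replacement is equivalent to GS (Corollary~\ref{cor:gs}).
With several contracts, it is strictly stronger than substitutability of workers, by the example above, and strictly weaker than the existence of a GS extension (Proposition~\ref{prop:beyond}).

\subsection{Related work}

Demange and Gale~\cite{DG} prove that a side-optimal competitive equilibrium is strategy-proof for its side in one-to-one markets with income effects.
Schlegel~\cite{Sch} extends this result to fully substitutable trading networks.
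Domani\c{c}, Lam, and Plaxton~\cite{DLP} encode ordinal preferences by tiered slopes in the former model, and Kawase and Sato~\cite{KS} carry the encoding over to GS firms.
We borrow their tiered slopes in Section~\ref{sec:ordinal}.
Under GS, Kawase and Sato also obtain weak group strategy-proofness and a strongly polynomial algorithm.
Outside GS, we prove individual strategy-proofness only, and we make no computational claims.

For unit-demand auctions, Morimoto and Serizawa~\cite{MS} show that the minimum price Walrasian rule is the only desirable mechanism, and Wakabayashi, Sakai, and Serizawa~\cite{WSS} extend this to reserve prices.
Impossibility results are known for multi-demand bidders~\cite{KaS}, multi-unit auctions~\cite{Bai}, dichotomous preferences~\cite{MM}, and voting with payments~\cite{MMP}.
The opening example is in the spirit of~\cite{Bai,MM}, and Lemma~\ref{lem:complements} adapts the argument with negative income effects from~\cite{MM}.
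These papers fix an allocation problem and vary the preference domain.
We fix the unrestricted domain and classify all allocation problems.
Their domains carry restrictions that ours does not, so their results are not formally special cases of ours.

GS is known to be necessary, in a maximal domain sense, for the existence of competitive equilibria~\cite{GS} and for VCG to select core outcomes~\cite{AM}.
Bikhchandani and Mishra~\cite{BM} relate GS and weaker conditions to participation and stability properties of VCG in job matching.
Hatfield, Kominers, and Westkamp~\cite{HKW} characterize the choice functions that guarantee stable and strategy-proof mechanisms for a given finite set of contracts and strict preferences.
Our condition concerns valuations, and its necessity for markets with transfers uses no stability requirement.

Several of our tools are borrowed.
Baldwin et al.~\cite{BJKT} study income effects through fixed points of compensated economies.
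The use of indices to prove uniqueness of equilibrium goes back to Dierker~\cite{Die}.
The last part of Lemma~\ref{lem:menu} is a form of Holmstr\"om's theorem~\cite{Hol}, and the choice of constants in Section~\ref{sec:ties} imitates the isolation lemma~\cite{MVV}.

\section{Model}\label{sec:model}

\subsection{Markets with transfers}

A \emph{market} has a set $I$ of $n$ workers, a finite set $J$ of firms, and a finite set $E$ of contracts.
Each contract names one worker and one firm.
Let $E_i$ be the set of contracts of worker $i$, and put $\bar E_i=E_i\cup\{\nul\}$, where $\nul$ denotes unemployment.
An \emph{allocation} $X\subseteq E$ has at most one contract per worker.
Write $X_i\in\bar E_i$ for the assignment of worker $i$ and $X^j$ for the contracts of firm $j$ in $X$.

Firm $j$ has a public valuation $v_j$ on allocations of its own contracts, with values in $\R\cup\{-\infty\}$ and $v_j(\emptyset)=0$.
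Put $v(X)=\sum_jv_j(X^j)$, and call $X$ \emph{feasible} if $v(X)$ is finite.
With one firm, $v$ is arbitrary.
Reading a contract as a bundle of goods and a negative wage as a price, we obtain combinatorial auctions as a special case.

A \emph{preference} of worker $i$ is a function $U_i\colon\bar E_i\times\R\to\R$ such that each $U_i(x,\cdot)$ is an increasing bijection of $\R$.
We scale utility so that $U_i(\nul,t)=t$.
Let $h_i(x,\cdot)$ be the inverse of $U_i(x,\cdot)$, so that $h_i(x,u)$ is the wage at which $x$ yields utility $u$.
A \emph{cost vector} is a function $b\colon\bar E_i\to\R$ with $b(\nul)=0$.
We write $b\oplus r$ for the cost vector obtained by adding $r$ to the cost of every contract in $E_i$.
The \emph{compensated costs} at utility $u$ form the cost vector
\[
 c_i^u(x)=h_i(x,u)-u .
\]
The preference is \emph{quasilinear} if this vector does not depend on $u$, and we then identify the preference with the vector.
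For $u\in\R^I$, write $c^u=(c_i^{u_i})_{i\in I}$.

We will need preferences with two prescribed indifference curves.
If cost vectors $b,b'$ and numbers $u,u'$ satisfy
\begin{equation}\label{eq:interp}
 b(x)+u<b'(x)+u'\qquad\text{for all }x\in\bar E_i,
\end{equation}
then some preference has $c_i^u=b$ and $c_i^{u'}=b'$.
Indeed, $u<u'$, and we may interpolate each $h_i(x,\cdot)$ linearly between these levels and extend it with slope one.

An \emph{outcome} $(X,t)$ consists of a feasible allocation and a wage vector $t\in\R^I$.
It is \emph{Pareto efficient} if no outcome weakly raises every worker's utility and the total profit $v(X)-\sum_it_i$, with one strict increase.
A \emph{mechanism} maps preference profiles to outcomes.
It is \emph{desirable} if it is
\begin{itemize}[itemsep=0.1em]
 \item \emph{strategy-proof}: no worker ever gains by misreporting,
 \item \emph{Pareto efficient} at every profile,
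 \item \emph{individually rational}: $U_i(X_i,t_i)\ge0$ for every $i$, and
 \item \emph{free of subsidies}: $t_i\le0$ whenever $X_i=\nul$.
\end{itemize}
A mechanism is \emph{weakly group strategy-proof (WGSP)} if no nonempty coalition of workers has a joint misreport that strictly benefits all its members.

For a profile $c$ of cost vectors, let $s_c(X)=v(X)-\sum_ic_i(X_i)$ and $W(c)=\max_Xs_c(X)$.
Call the maximizers \emph{$c$-optimal}.
An allocation $Y$ with wages that give utilities $u$ yields total profit $s_{c^u}(Y)-\sum_iu_i$.
Hence,
\begin{equation}\label{eq:pe}
 \text{an outcome $(X,t)$ with utilities $u$ is Pareto efficient}\iff X\text{ is $c^u$-optimal.}
\end{equation}

\subsection{Ordinal markets}

A \emph{wage grid} is a nonempty finite set $T\subset\R$.
In the \emph{ordinal market} on $T$, each contract $x$ is replaced by the contracts $(x,t)$ with $t\in T$, and no other payments are possible.
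Firm $j$ ranks its allocations by $v_j$ minus the wage bill.
Each worker reports a weak order on her contracts and $\nul$.
For $T=\{0\}$ and one contract per pair, this is the model of~\cite{KS}, with $v_j$ representing the preference of firm $j$.

Firm $j$ \emph{blocks} $X$ with an allocation $Y$ of its own contracts if it strictly prefers $Y$ to $X^j$ and every contract in $Y\setminus X$ is strictly preferred by its worker to her assignment in $X$.
An allocation is \emph{weakly stable} if it is not blocked and every worker weakly prefers her assignment to $\nul$.
It is \emph{Pareto-stable} if, in addition, no allocation is weakly better for all workers and all firms and strictly better for one of them.

\subsection{VCG and ordered replacement}

Let $W_{-i}(c)$ be the maximum of $s_c$ over allocations that leave $i$ unemployed.
The \emph{marginal contribution} of $i$ is $m_i(c)=W(c)-W_{-i}(c)\ge0$, and her \emph{VCG wage} for $x\in\bar E_i$ is
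\[
 q_i(x;c_{-i})=\max_{X:\,X_i=x}\Bigl[v(X)-\sum_{l\ne i}c_l(X_l)\Bigr]-W_{-i}(c)\in\R\cup\{-\infty\}.
\]
Thus $q_i(\nul;c_{-i})=0$ and $m_i(c)=\max_{x\in\bar E_i}[q_i(x;c_{-i})-c_i(x)]$.
The \emph{VCG mechanism} is defined on quasilinear profiles.
It selects a $c$-optimal $X$, with any tie-breaking, and pays worker $i$ the wage $q_i(X_i;c_{-i})=c_i(X_i)+m_i(c)$.

\begin{definition}
Let $Y$ be $c$-optimal, and let $M$ be a nonempty set of workers employed in $Y$.
A \emph{witness} for $(c,Y,M)$ is a worker $k\in M$ together with an allocation $Z$ such that
\[
 Z_k=\nul,\qquad s_c(Z)=W_{-k}(c),\qquad Z_l=Y_l\ \text{ for all }l\in M\setminus\{k\}.
\]
The market satisfies \emph{ordered replacement} if every such triple has a witness.
\end{definition}

Removing witnesses one at a time produces the list described in Section~\ref{sec:intro}.
In the opening example, the loss of either half-time worker moves the other to full time, so no witness exists.

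A function $w\colon2^N\to\R\cup\{-\infty\}$ with $w(\emptyset)=0$ is \emph{GS}~\cite{KC} if, whenever $S$ maximizes $w(S)-\sum_{e\in S}\pi_e$ and $\pi'\ge\pi$, some maximizer at $\pi'$ contains every $e\in S$ with $\pi'_e=\pi_e$.
A \emph{GS extension} of $v_j$ is a GS function on all sets of firm $j$'s contracts that agrees with $v_j$ on allocations.

\section{Compensated VCG}\label{sec:mechanism}

In this section, we define the mechanism and state the characterization.
A \emph{compensated VCG mechanism} proceeds as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Compensated VCG}
\begin{enumerate}[label=\textbf{Step~\arabic*.},leftmargin=*,itemsep=0.2em]
 \item Find a utility vector $u\in\R^I$ with
 \begin{equation}\label{eq:fix}
  u_i=m_i(c^u)\qquad\text{for every }i\in I.
 \end{equation}
 \item Select a $c^u$-optimal allocation $X$, and pay each worker $i$ the wage $h_i(X_i,u_i)$.
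\end{enumerate}
\end{minipage}}

\medskip
\noindent
The result, which we call a \emph{compensated VCG outcome}, is a VCG outcome for the costs $c^u$.
In particular, $h_i(X_i,u_i)=q_i(X_i;c^u_{-i})$.

\begin{theorem}\label{thm:main}
For every market, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1em]
 \item A desirable mechanism exists.
 \item The VCG mechanism is WGSP on quasilinear preferences.
 \item The market satisfies ordered replacement.
 \item For every wage grid, the ordinal market has a strategy-proof mechanism that selects a Pareto-stable allocation at every profile of weak orders.
 \item For every wage grid, the ordinal market has a mechanism on strict worker preferences that is strategy-proof and selects a weakly stable allocation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unique}
Under ordered replacement, \eqref{eq:fix} has exactly one solution at every preference profile.
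A mechanism is desirable if and only if it is a compensated VCG mechanism.
\end{theorem}

Section~\ref{sec:fixed} proves (c)$\Rightarrow$(a) and (b)$\Leftrightarrow$(c).
The idea is that ordered replacement rules out feedback from a worker's report to her own wage, and that a deformation to quasilinear preferences turns this local fact into a global one.
Section~\ref{sec:necessity} completes the proof of Theorem~\ref{thm:unique} and uses it inductively to prove (a)$\Rightarrow$(c).
Section~\ref{sec:ordinal} proves (c)$\Rightarrow$(d) and (e)$\Rightarrow$(a).
The implication (d)$\Rightarrow$(e) is immediate.

\begin{example}
Firms $A$ and $B$ each hire at most one of the workers $a,b$, and they value either worker at $10$ and $4$, respectively.
Worker $a$ is quasilinear with zero costs.
Worker $b$ has utility $2t$ at $B$ and $t$ otherwise, so her compensated cost at $B$ is $-u_b/2$.
Assigning $a$ to $A$ and $b$ to $B$ is optimal, and \eqref{eq:fix} reads $u_b=4+u_b/2$ and $u_a=14+u_b/2-\max\{10,4+u_b/2\}$.
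Hence $u_a=u_b=8$, and the wages of $a$ and $b$ are $8$ and $4$.
VCG applied to the costs at zero utility would pay $a$ only $4$.
\end{example}

\section{Fixed Points of Compensated VCG}\label{sec:fixed}

In this section, we show that ordered replacement makes the solution of \eqref{eq:fix} unique and the mechanism strategy-proof.

\subsection{Substitutes and locking}

For a cost profile $c$ and distinct workers $i,k$, let $a_{11},a_{10},a_{01},a_{00}$ be the maxima of $s_c$ over the allocations that employ both, only $i$, only $k$, and neither of them.
The value $a_{00}$ is finite.
We say that \emph{workers are substitutes} if $a_{11}+a_{00}\le a_{10}+a_{01}$ for all $c,i,k$.
Let $B\ge0$ be an upper bound on $v(\{x\})$ for $x\in E$.

\begin{lemma}\label{lem:subs}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
 \item If workers are not substitutes, then there are $c,i,k$ and $\eta>0$ with $a_{11}=a_{00}$ and $\max\{a_{10},a_{01}\}\le a_{00}-\eta$.
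 \item Under ordered replacement, workers are substitutes.
 \item If workers are substitutes, then replacing $c_k$ by $c_k\oplus r$ with $r\ge0$ does not decrease $m_i$ for $i\ne k$, and every VCG wage is at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a violation of the inequality.
There are numbers $r_i>a_{10}-a_{00}$ and $r_k>a_{01}-a_{00}$ with $r_i+r_k=a_{11}-a_{00}$.
Replace $c_i$ and $c_k$ by $c_i\oplus r_i$ and $c_k\oplus r_k$.

For (ii), suppose not, take the profile from (i), and let $Y$ attain $a_{11}$.
Then $Y$ is optimal, and every best allocation without one of $i,k$ omits the other.
Thus $(c,Y,\{i,k\})$ has no witness.

For (iii), after the replacement $m_i$ is the positive part of
\[
 \max\{a_{11}-r,\,a_{10}\}-\max\{a_{01}-r,\,a_{00}\}.
\]
If $a_{11}=-\infty$, the first term is constant in $r$.
Otherwise, all four values are finite, and the two terms decrease with slope one until $r=a_{11}-a_{10}$ and $r=a_{01}-a_{00}$, respectively.
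The first stops no later than the second.
In both cases, the difference is nondecreasing in $r$.
Finally, if $c_i=0$, then $q_i(x;c_{-i})\le m_i(c)$.
Raising the costs of all other workers by a large constant does not decrease $m_i$ and makes it at most $B$.
\end{proof}

The next lemma describes what happens when workers exaggerate their liking for their current contracts.

\begin{lemma}\label{lem:lock}
Let $Y$ be $c$-optimal, let $M$ be a nonempty set of workers employed in $Y$, and let $K>0$.
Obtain $c'$ from $c$ by lowering $c_k(Y_k)$ by $K$ for every $k\in M$.
Then $Y$ is $c'$-optimal, every $c'$-optimal allocation agrees with $Y$ on $M$, and $m_k(c')\ge m_k(c)+K$ for all $k\in M$.
If $(c,Y,M)$ has no witness, all these inequalities are strict.
\end{lemma}

\begin{proof}
We have $s_{c'}(Z)=s_c(Z)+K\,|\{l\in M:Z_l=Y_l\}|$.
This gives the first two claims and $W(c')=W(c)+K|M|$.
If $k\in M$ and $Z_k=\nul$, then $s_{c'}(Z)\le W_{-k}(c)+K(|M|-1)$, with equality only if $(k,Z)$ is a witness.
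\end{proof}

\subsection{Existence and uniqueness}

Ordered replacement implies that, after a small change in the costs of a set of workers, one of them keeps her wage.

\begin{lemma}\label{lem:rigid}
Assume ordered replacement.
Every cost profile $c^*$ has a neighborhood $\mathcal N$ with the following property.
Let $c\in\mathcal N$, let $Y$ be $c$-optimal, and let $M$ be a nonempty set of workers containing $\{l:c_l\ne c^*_l\}$.
Then $Y$ is $c^*$-optimal, and $q_k(Y_k;c_{-k})=q_k(Y_k;c^*_{-k})$ for some $k\in M$.
\end{lemma}

\begin{proof}
There are finitely many allocations.
We can therefore choose $\mathcal N$ so that, for $c\in\mathcal N$, every allocation attaining $W(c)$ or $W_{-k}(c)$ attains $W(c^*)$ or $W_{-k}(c^*)$, respectively.
If some $k\in M$ is unemployed in $Y$, both of her wages are zero.
Otherwise, take a witness $(k,Z)$ for $(c,Y,M)$.
Then
\[
 q_k(Y_k;c_{-k})=v(Y)-v(Z)-\sum_{l\ne k}\bigl[c_l(Y_l)-c_l(Z_l)\bigr],
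\]
and the same formula holds with $c^*$ in place of $c$.
The terms with $l\in M$ vanish, and the other terms are the same for $c$ and $c^*$.
\end{proof}

Let $u^*$ solve \eqref{eq:fix}, and put $c^*=c^{u^*}$.
For $\theta\in[0,1]$, the \emph{straightening} of worker $k$'s preference at $u^*$ is the preference given by
\[
 h_k^\theta(x,u)=\theta\,h_k(x,u)+(1-\theta)\bigl(c^*_k(x)+u\bigr).
\]
It is the original preference for $\theta=1$ and the quasilinear preference $c^*_k$ for $\theta=0$.
Its compensated costs at $u^*_k$ equal $c^*_k$ for every $\theta$, so $u^*$ remains a solution throughout.

We use the standard properties of the Brouwer degree, namely normalization, homotopy invariance, and additivity over isolated zeros~\cite[Chapter~1]{Dei}.

\begin{proposition}\label{prop:fixed}
Under ordered replacement, \eqref{eq:fix} has exactly one solution at every profile.
If the functions $h_i$ depend on a parameter in a compact metric space, jointly continuously with $u$, then the solution is continuous in the parameter.
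\end{proposition}

\begin{proof}
The solutions are the zeros of the continuous map $F$ with
\[
 F_i(u)=u_i-m_i(c^u)=\min_{x\in\bar E_i}\bigl[h_i(x,u_i)-q_i(x;c^u_{-i})\bigr].
\]
Choose $K>0$ with $h_i(x,K)>B$ for all $i$ and $x\in\bar E_i$.
We have $F_i(u)<0$ if $u_i<0$, and $F_i(u)>0$ if $u_i\ge K$ by Lemma~\ref{lem:subs}.
All zeros thus lie in $\Omega=(-1,K)^I$.
The linear homotopy from $F$ to the identity has no zero on the boundary of $\Omega$, so $F$ has degree one on $\Omega$.

Let $u^*$ be a zero, and let $F^\theta$ be the corresponding map for the straightened profile.
Choose a closed ball around $u^*$ on which the compensated costs lie, for every $\theta$, in the neighborhood $\mathcal N$ of $c^*$.
Suppose that some $F^\theta$ has a zero $u\ne u^*$ in this ball.
Let $c$ be the compensated costs at $u$, and let $Y$ be $c$-optimal.
Lemma~\ref{lem:rigid} applies to $M=\{k:u_k\ne u^*_k\}$ and gives $k\in M$ with
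\[
 h_k^\theta(Y_k,u_k)=q_k(Y_k;c_{-k})=q_k(Y_k;c^*_{-k})=h_k^\theta(Y_k,u^*_k).
\]
Hence $u_k=u^*_k$, a contradiction.

Thus $u^*$ is an isolated zero of $F=F^1$, and its index equals that of $F^0(u)=u-u^*$, which is one.
The zero set is compact and discrete, hence finite, and the indices sum to one.
There is therefore exactly one zero.
For a compact family of profiles, a single $K$ works for all members.
The solution is then bounded and has a closed graph, so it is continuous.
\end{proof}

\subsection{Strategy-proofness}

A \emph{menu} for worker $i$ is a function $p\colon\bar E_i\to\R\cup\{-\infty\}$ with $p(\nul)=0$.
Its \emph{items} are the pairs $(x,p(x))$ with $p(x)$ finite.

\begin{proposition}\label{prop:sp}
Assume ordered replacement, and fix $U_{-i}$.
There is a menu $p_i^*\le B$ such that, for every $U_i$, every compensated VCG outcome gives worker $i$ a $U_i$-best item of $p^*_i$.
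Consequently, every compensated VCG mechanism is desirable.
\end{proposition}

\begin{proof}
For a cost vector $b$, let $\phi(b)$ be the utility of $i$ in the solution of \eqref{eq:fix} when she has the quasilinear preference $b$.
Fix $b^*$, with solution $u^*$ and compensated costs $c^*$.
We claim that
\begin{equation}\label{eq:local}
 \phi(b)=\max_{x\in\bar E_i}\bigl[q_i(x;c^*_{-i})-b(x)\bigr]\qquad\text{for all $b$ near $b^*$.}
\end{equation}

Straighten the preferences of the other workers at $u^*$, and let $u(b,\theta)$ be the solution when $i$ has preference $b$.
By Proposition~\ref{prop:fixed}, it is continuous and $u(b^*,\theta)=u^*$ for all $\theta$.
For $b$ near $b^*$, the associated compensated costs $c$ therefore lie in $\mathcal N$ for all $\theta\in[0,1]$.
Take a $c$-optimal $Y$, and apply Lemma~\ref{lem:rigid} to
\[
 M=\{i\}\cup\{k\ne i:u_k(b,\theta)\ne u^*_k\}.
\]
As in the previous proof, a worker $k\ne i$ who keeps her wage also keeps her utility, so she is not in $M$.
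The member of $M$ who keeps her wage is thus $i$.
Hence $u_i(b,\theta)$ belongs to the finite set $\{q_i(x;c^*_{-i})-b(x):x\in\bar E_i\}$.
Being continuous in $\theta$, it is constant in $\theta$.
At $\theta=0$, all workers are quasilinear and $u_i(b,0)=m_i(b,c^*_{-i})$.
This proves \eqref{eq:local}.

By \eqref{eq:local}, $\phi$ is locally convex and hence convex.
If $i$ receives $(x,t)$ in an outcome at $b^*$, then $t=q_i(x;c^*_{-i})$.
The affine function $b\mapsto t-b(x)$ thus equals $\phi$ at $b^*$ and is at most $\phi$ near $b^*$.
By convexity,
\begin{equation}\label{eq:global}
 t-b(x)\le\phi(b)\qquad\text{for every }b.
\end{equation}

Now let $U_i$ be arbitrary, with solution $u$.
The same $u$ solves \eqref{eq:fix}, with the same outcomes, when $U_i$ is replaced by the quasilinear preference $b=c_i^{u_i}$.
In particular, $\phi(b)=u_i$.
Let $P$ be the set of pairs $(x,t)$ that $i$ receives in some outcome for some report.
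Each of them also arises from a quasilinear report and satisfies \eqref{eq:global}.
Hence $t\le b(x)+u_i=h_i(x,u_i)$, that is, $U_i(x,t)\le u_i$.
Every outcome therefore gives $i$ a best element of $P$.
It follows that $P$ contains at most one wage per contract.
These wages are VCG wages and so are at most $B$, and a report with all costs above $B$ yields $(\nul,0)$.
Thus $P$ is the set of items of a menu $p_i^*$.

Strategy-proofness follows, and Pareto efficiency holds by \eqref{eq:pe}.
Individual rationality holds because $u_i=m_i(c^u)\ge0$, and an unemployed worker is paid $q_i(\nul;c^u_{-i})=0$.
\end{proof}

\subsection{Group incentives of VCG}

\begin{proof}[Proof of \textup{(b)}$\Leftrightarrow$\textup{(c)} in Theorem~\ref{thm:main}]
Suppose that $(c,Y,M)$ has no witness, and let $M$ report the costs $c'$ of Lemma~\ref{lem:lock}.
Each $k\in M$ receives $Y_k$ and obtains true utility $m_k(c')-K>m_k(c)$.
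Thus VCG is not WGSP.

Conversely, assume ordered replacement.
Suppose that a coalition $M$ changes the profile from $c$ to $c'$, obtains $Y$, and strictly benefits all its members.
Then every $k\in M$ is employed in $Y$, and
\[
 c'_k(Y_k)+m_k(c')>c_k(Y_k)+m_k(c).
\]
Apply Lemma~\ref{lem:lock} to $(c',Y,M)$, and call the resulting profile $c''$.
For $k\in M$, the number $c''_k(x)+m_k(c'')$ is at least $c'_k(x)+m_k(c')$ if $x=Y_k$, and at least $c'_k(x)+K$ otherwise.
For large $K$, we therefore have
\[
 c_k(x)+m_k(c)<c''_k(x)+m_k(c'')\qquad\text{for all $k\in M$ and $x\in\bar E_k$.}
\]
By \eqref{eq:interp}, each $k\in M$ has a preference with compensated costs $c_k$ at utility $m_k(c)$ and $c''_k$ at utility $m_k(c'')$.
Give the other workers their quasilinear preferences $c_l=c''_l$.
Then $m(c)$ and $m(c'')$ are distinct solutions of \eqref{eq:fix}, contrary to Proposition~\ref{prop:fixed}.
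\end{proof}

\section{Uniqueness and Necessity}\label{sec:necessity}

In this section, we start from an arbitrary desirable mechanism.
We show that it is a compensated VCG mechanism under ordered replacement, and then that ordered replacement must hold.

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{lemma}\label{lem:menu}
The following hold in every market.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
 \item If $p,p'$ are menus such that $p-b$ and $p'-b$ have a common maximizer for every cost vector $b$, then $p=p'$.
 \item A desirable mechanism gives each worker $i$ a best item of a menu $p_i$ that depends only on $U_{-i}$.
 \item If $U_{-i}$ is a quasilinear profile $c_{-i}$, then $p_i=q_i(\cdot\,;c_{-i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $p(x)>p'(x)$.
Choose $b(x)$ strictly between these values and make all other contracts very costly.
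The unique maximizers are then $x$ and $\nul$, respectively.

For (ii), fix $U_{-i}$.
By strategy-proofness, all reports that yield $x$ yield the same wage $p_i(x)$, and each report yields a best pair among those attainable.
Put $p_i(x)=-\infty$ if no report yields $x$.
A quasilinear worker whose costs exceed all these wages is unemployed, by individual rationality.
Her wage is then zero, by individual rationality and the absence of subsidies.
Thus $p_i(\nul)=0$.

For (iii), let $i$ report $b$.
Her assignment maximizes $p_i-b$ by (ii) and $q_i(\cdot\,;c_{-i})-b$ by \eqref{eq:pe}.
Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Propositions~\ref{prop:fixed} and~\ref{prop:sp}, it remains to consider a desirable mechanism $f$ with menus $p_i$.
We prove $p_i=p_i^*$ for all $i$ and $U_{-i}$, by induction on the number $r$ of preferences in $U_{-i}$ that are not quasilinear.

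Let $i$ report a cost vector $b$, and let $u$ solve \eqref{eq:fix} at $(b,U_{-i})$.
A worker $k$ who is not quasilinear faces only $r-1$ others who are not quasilinear.
By induction, $p_k=p^*_k$, so $f$ gives her utility $u_k$.
The compensated costs of quasilinear workers do not depend on their utilities.
Hence the compensated costs at the outcome of $f$ are $c^u$.
By \eqref{eq:pe}, the allocation $X$ selected by $f$ is $c^u$-optimal, and so it is the allocation of a compensated VCG outcome.
Thus $X_i$ maximizes $p_i^*-b$ as well as $p_i-b$.
Lemma~\ref{lem:menu}(i) gives $p_i=p^*_i$.

At every profile, $f$ therefore yields the utilities $u$ that solve \eqref{eq:fix}, and it selects a $c^u$-optimal allocation by \eqref{eq:pe}.
\end{proof}

\subsection{Excluding complements}

\begin{lemma}\label{lem:complements}
If a desirable mechanism exists, then workers are substitutes.
\end{lemma}

\begin{proof}
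Otherwise, take $c,i,k,\eta$ from Lemma~\ref{lem:subs}(i), and give every other worker $l$ the quasilinear preference $c_l$.
At costs $c_i\oplus r_i$ and $c_k\oplus r_k$ with $|r_i|,|r_k|<\eta$, no optimal allocation employs exactly one of $i$ and $k$.

Fix $0<\eps<\eta/2$.
Let $\sigma\colon\R\to\R$ be continuous and nondecreasing, with $\sigma(u)=-2\eps$ for $u\le0$ and $\sigma(u)=\eps$ for $u\ge\eps$.
For $l\in\{i,k\}$, let $U^\sigma_l$ be the preference with compensated costs $c_l\oplus\sigma(u)$ at utility $u$.
For her menu $p_l$, put $\Delta_l=\max_{x\in E_l}[p_l(x)-c_l(x)]$.
With preference $U^\sigma_l$, she is employed if $\Delta_l>-2\eps$, and her utility $u$ then solves $u+\sigma(u)=\Delta_l$.
She is unemployed if $\Delta_l<-2\eps$.

Let $k$ report $U^\sigma_k$, and let $i$ report $c_i\oplus r$ with $|r|<\eta$.
By Lemma~\ref{lem:menu}(iii),
\[
 \Delta_k=\max\{a_{11}-r,\,a_{01}\}-\max\{a_{10}-r,\,a_{00}\}=-r.
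\]
Thus $k$ is employed if $r<2\eps$ and unemployed if $r>2\eps$.
By \eqref{eq:pe}, the same is true of $i$.
The menu of $i$ against $U^\sigma_k$ therefore has $\Delta_i=2\eps$.
Symmetrically, the menu of $k$ against $U_i^\sigma$ has $\Delta_k=2\eps$.

At $(U_i^\sigma,U_k^\sigma)$, both workers are thus employed with utility $\eps$.
Their compensated costs are $c_i\oplus\eps$ and $c_k\oplus\eps$.
At these costs, employing both yields at most $a_{11}-2\eps<a_{00}$, contrary to \eqref{eq:pe}.
\end{proof}

\subsection{Necessity of ordered replacement}

Fix a set $S\subseteq I$ and a cost vector $c_l$ for every $l\notin S$.
The \emph{reduced market} on $S$ has one firm.
Its value for an assignment $X_S$ of the workers in $S$ is
\[
 \max_{X_{I\setminus S}}\Bigl[v(X)-\sum_{l\notin S}c_l(X_l)\Bigr],
\]
minus a constant that makes the value of the empty assignment zero.
Workers in $S$ have the same marginal contributions in both markets.
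Optimal allocations restrict to optimal allocations, and witnesses in the reduced market extend to witnesses in the original one.
By \eqref{eq:pe}, fixing the reports outside $S$ turns a desirable mechanism into a desirable mechanism for the reduced market.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} in Theorem~\ref{thm:main}]
We use induction on $n$.
The case $n=1$ is trivial.
Let $n\ge2$, let $f$ be desirable, and suppose that $(c,Y,M)$ has no witness.
By induction, every reduced market with fewer than $n$ workers satisfies ordered replacement.
Hence $M=I$.

Let $c'$ be given by Lemma~\ref{lem:lock} with $K=1$.
Then $Y$ is the only $c'$-optimal allocation.
Since the inequalities of that lemma are strict, there is $\eps>0$ with
\begin{equation}\label{eq:gap}
 c_k(x)+m_k(c)+2\eps<c'_k(x)+m_k(c')\qquad\text{for all $k\in I$ and $x\in\bar E_k$.}
\end{equation}
Choose a worker $i$, and put
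\[
 b=c_i\oplus(m_i(c)+\eps),\qquad b'=c'_i\oplus(m_i(c')-\eps),\qquad d=(b,c_{-i}),\qquad d'=(b',c'_{-i}).
\]

Every $d$-optimal allocation leaves $i$ unemployed, and $W(d)=W(c)-m_i(c)$.
For $k\ne i$, we have $W_{-k}(d)\ge W_{-k}(c)-m_i(c)-\eps$, and hence $m_k(d)\le m_k(c)+\eps$.
The only $d'$-optimal allocation is $Y$.
Since $m_i(c')>\eps$ by \eqref{eq:gap}, Lemmas~\ref{lem:complements} and~\ref{lem:subs}(iii) give $m_k(d')\ge m_k(c')$ for $k\ne i$.
Therefore,
\[
 c_k(x)+m_k(d)<c'_k(x)+m_k(d')\qquad\text{for all $k\ne i$ and $x\in\bar E_k$.}
\]
By \eqref{eq:interp}, each $k\ne i$ has a preference $U_k$ with compensated costs $c_k$ at utility $m_k(d)$ and $c'_k$ at utility $m_k(d')$.

At the profile $(b,U_{-i})$, the vector $(m_k(d))_{k\ne i}$ solves \eqref{eq:fix} in the reduced market on $I\setminus\{i\}$.
Theorem~\ref{thm:unique} applies to that market, so $f$ gives the other workers these utilities.
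By \eqref{eq:pe}, it selects a $d$-optimal allocation, and $i$ receives $(\nul,0)$.
In the same way, at $(b',U_{-i})$ it selects the $d'$-optimal allocation $Y$.
By individual rationality and \eqref{eq:gap}, the wage of $i$ is then at least $b'(Y_i)>b(Y_i)$.
A worker with preference $b$ thus gains by reporting $b'$, a contradiction.
\end{proof}

\section{Ordinal Markets}\label{sec:ordinal}

In this section, we complete the proof of Theorem~\ref{thm:main} by passing from transfers to wage grids and back.

\subsection{Competitive wages}

For a cost profile $c$, a firm $j$, and $S\subseteq I$, let $w_j(S)$ be the maximum of $s_c$ over the allocations of firm $j$'s contracts that employ exactly $S$.

\begin{lemma}\label{lem:competitive}
Suppose that workers are substitutes.
Then every $w_j$ is GS.
Moreover, if $X$ is $c$-optimal, then each $X^j$ maximizes
\begin{equation}\label{eq:demand}
 v_j(Y)-\sum_{i:\,Y_i\ne\nul}\bigl[c_i(Y_i)+m_i(c)\bigr]
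\end{equation}
over the allocations $Y$ of firm $j$'s contracts.
\end{lemma}

\begin{proof}
Letting the costs of the other firms' contracts tend to infinity shows that workers are substitutes in the market consisting of firm $j$ alone.
In that market, a price $\pi_i$ on worker $i$ amounts to replacing $c_i$ by $c_i\oplus\pi_i$.
Let $S$ be demanded for $w_j$ at $\pi$, and let $\pi'\ge\pi$.
Lower both price vectors by $\eps>0$ on $S$.
At the first perturbed vector, $S$ is the only demanded set, so its members have positive marginal contributions.
By Lemma~\ref{lem:subs}(iii), each $i\in S$ with $\pi'_i=\pi_i$ still has a positive marginal contribution at the second.
She therefore belongs to every set demanded there.
Letting $\eps\to0$ proves that $w_j$ is GS.

The monotone function $\hat w_j(S)=\max_{S'\subseteq S}w_j(S')$ is also GS, being the convolution of $w_j$ with the zero function~\cite[Chapter~6]{Mur}.
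Gul and Stacchetti~\cite{GS} show that, for monotone GS valuations, the vector of the items' marginal contributions to maximum welfare is a Walrasian price vector.
For the valuations $\hat w_j$, this vector is $m(c)$.
Hence,
\[
 W(c)=\sum_j\max_{S\subseteq I}\Bigl[\hat w_j(S)-\sum_{i\in S}m_i(c)\Bigr]+\sum_{i\in I}m_i(c).
\]
The $j$th maximum is an upper bound on \eqref{eq:demand}.
Workers unemployed in $X$ have $m_i(c)=0$, so the values of \eqref{eq:demand} at the sets $X^j$ sum to $W(c)-\sum_im_i(c)$.
Each bound is therefore attained.
\end{proof}

\subsection{From transfers to indifferences}\label{sec:ties}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(d)} in Theorem~\ref{thm:main}]
Regard the ordinal market on $T$ as a market with contracts $E\times T$ and valuations net of wages.
It inherits ordered replacement.
Indeed, given costs $c$ on $E\times T$, put $\tilde c_i(x)=\min_{t\in T}[c_i(x,t)+t]$.
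A $c$-optimal allocation $Y$ uses minimizing wages and projects to a $\tilde c$-optimal allocation.
A witness for the projection lifts to a witness for $Y$, keeping the wage of every unchanged contract.
We may therefore assume $T=\{0\}$.

\medskip\noindent\textbf{The auxiliary preferences.}
Let $N$ be an integer greater than $|E|$ times the number of profiles of weak orders.
Choose $\eps>0$ so that $nN\eps$ is smaller than every positive difference between two finite values of any $v_j$.
Choose $\lambda>(B+N\eps)/\eps$.
For a reported weak order, let $r_i(x)$ be the number of options that $i$ ranks strictly below $x\in\bar E_i$.
Given $\omega\in\{\eps,2\eps,\dots,N\eps\}^I$, assign to $i$ the preference represented by
\[
 (x,t)\longmapsto(t+\omega_i)\,\lambda^{r_i(x)}.
\]
The ordinal mechanism returns the allocation $X$ of a compensated VCG outcome $(X,t)$ for these preferences and discards the wages.

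The menu $p_i^*$ of Proposition~\ref{prop:sp} depends on the other workers' reports and on $\omega_{-i}$, but not on $\omega_i$.
For a given ordinal profile, a contract $x\in E_i$, and $\omega_{-i}$, at most one of the $N$ values of $\omega_i$ satisfies
\begin{equation}\label{eq:bad}
 0<p^*_i(x)+\omega_i<\eps.
\end{equation}
By a union bound, some $\omega$ avoids \eqref{eq:bad} for all profiles and all contracts.
Fix this $\omega$ in advance of the reports.

\medskip\noindent\textbf{Strategy-proofness.}
The set $A_i=\{x\in\bar E_i:p_i^*(x)+\omega_i>0\}$ contains $\nul$ and does not depend on the report of $i$.
For $x\in A_i$, we have
\begin{equation}\label{eq:range}
 \eps\le p^*_i(x)+\omega_i<\lambda\eps.
\end{equation}
A best item of the menu therefore uses an element of $A_i$ of highest reported rank.
This proves strategy-proofness and shows that $i$ weakly prefers $X_i$ to $\nul$.

\medskip\noindent\textbf{Weak stability.}
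Suppose that firm $j$ blocks $X$ with $Y$, and let $u$ solve \eqref{eq:fix}.
By Lemma~\ref{lem:competitive}, $X^j$ maximizes the profit of $j$ when each contract $y\in E_i$ costs
\[
 h_i(y,u_i)=(t_i+\omega_i)\,\lambda^{r_i(X_i)-r_i(y)}-\omega_i.
\]
For $y\in Y\setminus X^j$, we have $r_i(y)>r_i(X_i)$, so this wage is less than $\eps-\omega_i\le0$ by \eqref{eq:range}.
For $y\in X^j\setminus Y$, it equals $t_i>-N\eps$.
Hence $v_j(Y)-v_j(X^j)\le nN\eps$, which contradicts $v_j(Y)>v_j(X^j)$ by the choice of $\eps$.

\medskip\noindent\textbf{Pareto efficiency.}
Suppose that $Y$ Pareto dominates $X$ in the ordinal market.
Since $t_i+\omega_i>0$ for all $i$, the outcome $(Y,t)$ with unchanged wages Pareto dominates $(X,t)$ under the auxiliary preferences.
This contradicts Proposition~\ref{prop:sp}.
\end{proof}

\subsection{From wage grids to transfers}

\begin{proof}[Proof of \textup{(e)}$\Rightarrow$\textup{(a)} in Theorem~\ref{thm:main}]
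For each $N\ge1$, take a mechanism as in (e) for the grid $\{z/N:z\in\mathbb Z,\ |z|\le N^2\}$.
Given a profile $U$, restrict each $U_i$ to the grid and to $(\nul,0)$, break ties by a fixed order, and run this mechanism.
Call the outcome $f^N(U)=(X^N,t^N)$, where unemployed workers are paid zero.
Then $f^N$ is strategy-proof and individually rational.

For fixed $U$, the wages are bounded uniformly in $N$.
Individual rationality bounds them below, and each firm's wage bill is at most its value because it does not block with $\emptyset$.
Fix a free ultrafilter on the positive integers, and let $f(U)=(X,t)$ be the limit of $f^N(U)$ along it.
Strategy-proofness, individual rationality, and the absence of subsidies are weak inequalities between continuous functions of the outcomes.
They therefore pass to $f$.

Let $u$ be the utilities at $f(U)$, and let $Y$ be feasible.
For every firm $j$,
\begin{equation}\label{eq:core}
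 v_j(Y^j)-\sum_{i:\,Y_i\in Y^j}h_i(Y_i,u_i)\le v_j(X^j)-\sum_{i:\,X_i\in X^j}t_i .
\end{equation}
Otherwise, for a suitable large $N$, firm $j$ would block $f^N(U)$ by offering the contracts in $Y^j$ at grid wages slightly above $h_i(Y_i,u_i)$.
Sum \eqref{eq:core} over $j$, and use $h_i(\nul,u_i)=u_i\ge0$ for the workers unemployed in $Y$.
This gives $s_{c^u}(Y)\le s_{c^u}(X)$, so $f$ is Pareto efficient by \eqref{eq:pe}.
\end{proof}

\section{Relation to Gross Substitutes}\label{sec:gs}

This section locates GS within the characterization.

\subsection{One contract per pair}

We use Schlegel's results~\cite[Theorems~2 and~3 and Remarks~4 and~5]{Sch} in the form stated in~\cite[Theorem~4.1]{KS}.
Suppose that quasilinear buyers have GS valuations on sets of contracts.
Suppose also that each seller supplies at most one contract and has a continuous, strictly increasing utility for money with finite reservation wages.
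Then a seller-optimal competitive equilibrium exists, and every mechanism that selects one is WGSP for the sellers.

\begin{corollary}\label{cor:gs}
If every $v_j$ has a GS extension, then the conditions of Theorem~\ref{thm:main} hold.
If every worker--firm pair has exactly one contract, then they hold if and only if every $v_j$ is GS.
\end{corollary}

\begin{proof}
Apply Schlegel's results to the extensions.
The resulting mechanism is strategy-proof and individually rational, and it pays unemployed workers nothing.
In an equilibrium, no contract is priced above the wage that would give its worker her equilibrium utility.
Hence \eqref{eq:core} holds, and the mechanism is Pareto efficient as in the previous proof.
This gives (a).
Conversely, with one contract per pair, $v_j$ is the function $w_j$ for $c=0$.
Under ordered replacement, it is GS by Lemmas~\ref{lem:subs}(ii) and~\ref{lem:competitive}.
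\end{proof}

By Theorem~\ref{thm:unique}, seller-optimal equilibrium mechanisms are thus, up to ties, the only desirable mechanisms for GS firms.
If we use one of them in Section~\ref{sec:ties} with $T=\{0\}$, the ordinal mechanism is WGSP, because \eqref{eq:range} turns every gain in true rank into a gain in true auxiliary utility.
This recovers the existence of a WGSP and Pareto-stable mechanism from~\cite{KS}.

\subsection{Markets without a GS extension}

\begin{proposition}\label{prop:beyond}
There is a market with one firm that satisfies the conditions of Theorem~\ref{thm:main} and whose valuation has no GS extension.
\end{proposition}

\begin{proof}
Let $E_1=\{x_1,x_2,x_3\}$, $E_2=\{y_1,y_2,y_3\}$, and $E_3=\{z,z'\}$.
The allocations $\{x_p,y_p,z\}$ for $p=1,2,3$ and $\{x_p,y_p,z'\}$ for $p=1,2$ are infeasible.
All other allocations have value zero.

Let $Y$ be $c$-optimal.
Call an element of $\bar E_i$ \emph{cheapest} if it minimizes $c_i$.
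We claim that at most one employed worker has an assignment that is not cheapest.
Suppose that two do.
Moving either of them to a cheapest element must be infeasible, so $Y$ employs all three workers, say with $Y_1=x_p$ and $Y_2=y_q$.
If the two are workers $1$ and $2$, their cheapest elements are $x_q$ and $y_p$, and $p\ne q$.
Moving both is then feasible and improves $Y$.
If they are workers $1$ and $3$, the infeasibility of moving worker $3$ gives $p=q$.
The infeasibility of moving worker $1$ then shows that $x_q=Y_1$ is cheapest, a contradiction.
The case of workers $2$ and $3$ is symmetric.

Given $M$, choose $k\in M$ so that all other members of $M$ have cheapest assignments.
Remove $k$, keep the other members, and give any remaining worker a cheapest element.
At most two workers are now employed, so this allocation is feasible and attains $W_{-k}(c)$.
Thus ordered replacement holds.

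The sets of finite value of a GS extension would be the independent sets of a matroid on $E$~\cite[Section~3]{Mur16}.
In this matroid, $\{x_3,y_3\}$ spans $z$ but not $z'$, and $z$ is not a loop.
Hence $\{z,z'\}$ has rank two.
Both $\{x_1,y_1\}$ and $\{x_2,y_2\}$ span $z$ and $z'$, so all six of these contracts lie in one flat of rank two.
Then $\{x_1,y_2,z\}$ is dependent, although it is feasible.
\end{proof}

\section{Concluding Remarks}

We have shown that one condition on valuations decides three questions: whether VCG resists collusion, whether it has a counterpart under income effects, and whether ordinal matching with indifferences can be made Pareto-stable and strategy-proof on every wage grid.
With one contract per pair, this condition is GS.

The necessity results use the full strength of their hypotheses.
Condition (a) allows income effects of any sign and size, and restricted domains can admit desirable mechanisms in further markets, as in~\cite{MM}.
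Conditions (d) and (e) quantify over all wage grids.
They therefore do not address the question of Kawase and Sato~\cite{KS} on path-independent choice correspondences in markets without wages.

Two questions remain.
We do not know whether compensated VCG is itself WGSP in every market with ordered replacement.
In ordinal matching with contracts, strategy-proofness does not in general imply this property; see~\cite{HK}.
We also do not know whether the ordinal mechanism can be computed efficiently when no GS extension is available.

\end{document}
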